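\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rown}[1]{\lVert #1\rVert_{\infty\to\infty}}
\newcommand{\gGL}{\gamma_{\mathrm{GL}}}
\newcommand{\gNS}{\gamma_{\mathrm{NS}}}
\newcommand{\wS}{\widehat{\Sigma}}
\newcommand{\wth}{\widehat{\theta}}
\newcommand{\wpsi}{\widehat{\psi}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Peak}{Peak}
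\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Hessian incoherence implies nodewise irrepresentability\\ in Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graphical Lasso and neighborhood selection each recover a Gaussian graphical model under an irrepresentable condition of their own. The two conditions have been compared on many examples, but the question of whether one implies the other, raised by Ravikumar, Wainwright, Raskutti and Yu in 2008, has remained open. We prove that their Hessian incoherence condition implies the irrepresentable condition of every nodewise regression, with the same margin, for every positive definite covariance matrix. This follows from a theorem on Kronecker products: each row and each column of an irrepresentable support is irrepresentable for the corresponding factor. The constant and the threshold in the theorem are both sharp. We also show that the implication is false for the sign-dependent versions of the conditions. There are attractive models, arbitrarily close to independence, on which the graphical Lasso is sign consistent while neighborhood selection fails along its whole regularization path.
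\end{abstract}

\section{Introduction}

Structure learning in Gaussian graphical models is most often carried out with one of two $\ell_1$-penalized estimators. Neighborhood selection \cite{MB06} runs a Lasso regression of each variable on the others. The graphical Lasso \cite{YL07,BEA08,FHT08} penalizes the joint likelihood. Neither recovers every sparse graph, even from unlimited data. Each needs an \emph{irrepresentable condition}, which limits how well the inactive parameters can be imitated by the active ones. For neighborhood selection this is a condition on the covariance matrix $\Sigma$, imposed at each node. For the graphical Lasso the standard assumption is the incoherence condition of Ravikumar, Wainwright, Raskutti and Yu \cite{RWRY11} on the Hessian $\Sigma\otimes\Sigma$.

It is natural to ask which assumption is stronger. Meinshausen \cite{M08} found a four-variable model on which neighborhood selection is consistent and the graphical Lasso is not. Ravikumar et al.\ showed that their condition is the more restrictive one on this model and on stars. They left the general case open, writing that ``we do not know currently whether one condition strictly dominates the other'' \cite[Section~1; see also Section~3.4 of the arXiv version]{RWRY11}. The difficulty is that the Hessian condition involves the inverse of a matrix indexed by all edges at once, which has no simple form on a general graph.

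In this paper we answer the question for all graphs and all covariance matrices. Our main result concerns an arbitrary Kronecker product, and graphical models are its motivating special case. In short:
\begin{quote}
\emph{Every model that satisfies the Hessian incoherence condition also satisfies the nodewise irrepresentable condition, with no loss in the margin.}
\end{quote}
One might expect a stronger statement, namely that neighborhood selection is consistent whenever the graphical Lasso is. Consistency on one particular model is governed by weaker conditions that depend on the signs of its edges. We show that for these conditions the implication is false.

\paragraph{Contributions}
\begin{enumerate}
\item We prove that irrepresentability for a Kronecker product passes to all rows and columns of the support (Theorem~\ref{thm:main}). This settles the question of \cite{RWRY11} (Corollary~\ref{cor:answer}).
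\item We construct models on which the graphical Lasso is sign consistent while neighborhood selection fails even with oracle tuning (Theorem~\ref{thm:signed}).
\item We deduce that under the assumptions of \cite{RWRY11}, neighborhood selection succeeds with a sample size linear in the degree. We also give a consequence for directed graphs (Section~\ref{sec:gm}).
\item We show that neither the constant nor the threshold in our inequality can be improved (Section~\ref{sec:examples}).
\end{enumerate}

\section{Gaussian graphical models and irrepresentability}\label{sec:prelim}

Let $X\sim\mathcal N(0,\Sigma)$ take values in $\R^p$, where $p\ge2$ and $\Sigma\succ0$, and let $\Theta=\Sigma^{-1}$. The graph $G$ joins $i\ne j$ when $\Theta_{ij}\ne0$, and $N_j$ is the set of neighbors of $j$. As in \cite{RWRY11}, the support $S=\{(i,j):\Theta_{ij}\neq0\}$ consists of ordered pairs and includes the diagonal. We observe $n$ independent copies of $X$ as the rows of a matrix $\bX$, and put $\wS=\bX^\top\bX/n$.

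The graphical Lasso and the nodewise Lasso at node $j$ are
\begin{align*}
\widehat\Theta^\lambda&=\arg\min_{\Omega\succ0}\ \tr(\Omega\wS)-\log\det\Omega+\lambda\sum_{i\ne j}|\Omega_{ij}|,\\
\wth^{j,\lambda}&=\arg\min_{\theta}\ \frac1{2n}\norm{\bX_j-\bX_{-j}\theta}_2^2+\lambda\norm{\theta}_1 .
\end{align*}
The second estimates $\beta^j=-\Theta_{-j,j}/\Theta_{jj}$, whose support is $N_j$. Neighborhood selection reports the edge $\{i,j\}$ if each of the two regressions selects the other node (the AND rule), or if at least one does (the OR rule).

Let $\Gamma=\Sigma\otimes\Sigma$. The two irrepresentability constants are
\[
\gGL=\max_{e\notin S}\norm{\Gamma_{eS}\Gamma_{SS}^{-1}}_1,
\qquad
\gNS=\max_j\max_{k\notin N_j\cup\{j\}}\norm{\Sigma_{kN_j}\Sigma_{N_jN_j}^{-1}}_1 ,
\]
where empty maxima and empty sums are zero. Assumption~1 of \cite{RWRY11} is that $\gGL\le1-\alpha$ for some $\alpha\in(0,1]$. Its nodewise counterpart is $\gNS\le1-\alpha$.

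These constants take the worst case over signs. Let $Z_{ij}=\sign(\Theta_{ij})$ for $i\ne j$ and $Z_{ii}=0$. The \emph{signed} constants are
\[
\gGL^\pm=\max_{e\notin S}\big|\Gamma_{eS}\Gamma_{SS}^{-1}Z_S\big|,
\qquad
\gNS^\pm=\max_j\max_{k\notin N_j\cup\{j\}}\big|\Sigma_{kN_j}\Sigma_{N_jN_j}^{-1}\sign(\beta^j_{N_j})\big| .
\]
Clearly $\gGL^\pm\le\gGL$ and $\gNS^\pm\le\gNS$. We write $\norm{\cdot}_\infty$ for the largest absolute entry of a vector or matrix, and $\rown{\cdot}$ for the largest absolute row sum.

\section{Related work}

Irrepresentable conditions for the Lasso were developed in \cite{MB06,T06,ZY06,W09}. The signed condition is sufficient and, up to the boundary case, necessary for sign consistency. The version that is uniform over signs is also known as the exact recovery condition. Ravikumar et al.\ \cite{RWRY11} carried this theory over to the graphical Lasso, and Hein\"avaara et al.\ \cite{HLCH16} exhibited latent-variable models on which the Hessian condition fails.

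The closest work to ours consists of comparisons on specific families. Besides \cite{M08,RWRY11}, Johnson, Jalali and Ravikumar \cite{JJR12} compare the two conditions on particular graphs such as stars. Lin, Drton and Shojaie \cite{LDS16} rank several estimators on Meinshausen's model and find that the graphical Lasso needs the most stringent condition. The Hessian condition has also been compared with the conditions of newer estimators \cite{ZZ14,BCHKW25,ASR26}. We know of no earlier implication between $\gGL<1$ and $\gNS<1$ for general graphs, and of no earlier model with $\gGL^\pm<1<\gNS^\pm$.

In compressed sensing, the coherence and the restricted isometry constants of a Kronecker product have been related to those of its factors \cite{JM09}. Those quantities range over all supports of a given size. Our hypothesis concerns a single support, which need not be a product set.

Our proofs use several known devices. Moving along a line until an inactive constraint becomes tight is the basic step of the Lasso homotopy \cite{OPT00,EHJT04}. Lyu, Tai, Kolar and Aragam \cite{LTKA24} use a move along such a line to contradict an extremal property of a nodewise Lasso solution. Lemma~\ref{lem:key} makes a move of this kind in a space of matrices. Lemma~\ref{lem:order} uses the maximal determinant argument from the proof of Auerbach's lemma. The two positive statistical statements, Theorem~\ref{thm:signed}(a) and Corollary~\ref{cor:sample}, use the primal--dual witness method of \cite{W09,RWRY11}.

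\section{Main results}

We first state the result for Kronecker products, and then compare the two estimators.

\subsection{Irrepresentable sets and their fibers}

Let $\Sigma\succ0$ be indexed by a finite set $V$. For $K\subseteq V$ define
\[
\gamma(\Sigma,K)=\max_{u\notin K}\norm{\Sigma_{uK}\Sigma_{KK}^{-1}}_1 .
\]
We call $K$ \emph{irrepresentable} for $\Sigma$ if $\gamma(\Sigma,K)<1$. Let $\Sigma'\succ0$ be indexed by another finite set $V'$, and let $\Gamma=\Sigma\otimes\Sigma'$, so that $\Gamma_{(u,v),(i,j)}=\Sigma_{ui}\Sigma'_{vj}$. The \emph{fibers} of a set $S\subseteq V\times V'$ are its columns and rows,
\[
C_j=\{u\in V:(u,j)\in S\},\qquad R_i=\{v\in V':(i,v)\in S\}.
\]

\subsection{Comparison of the two conditions}

\begin{theorem}\label{thm:main}
Let $\Sigma,\Sigma'\succ0$ and $S\subseteq V\times V'$. If $\gamma(\Sigma\otimes\Sigma',S)<1$, then for all $i\in V$ and $j\in V'$,
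\[
\gamma(\Sigma,C_j)\le\gamma(\Sigma\otimes\Sigma',S)
\qquad\text{and}\qquad
\gamma(\Sigma',R_i)\le\gamma(\Sigma\otimes\Sigma',S).
\]
\end{theorem}

The theorem makes no assumption on the shape of $S$, on the eigenvalues, or on the scaling of the variables.

\begin{corollary}\label{cor:answer}
For every $\Sigma\succ0$ and $\alpha\in(0,1]$, if $\gGL\le1-\alpha$ then $\gNS\le1-\alpha$.
\end{corollary}

\begin{proof}
Take $\Sigma'=\Sigma$ and let $S$ be the support of $\Theta$, so that $C_j=N_j\cup\{j\}$. The residual of $X_j$ after regression on $X_{N_j}$ is uncorrelated with every $X_k$, $k\ne j$. So for $k\notin C_j$, the regression of $X_k$ on $X_{C_j}$ gives $X_j$ the coefficient zero and coincides with the regression on $X_{N_j}$. Hence $\gNS=\max_j\gamma(\Sigma,C_j)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The examples in \cite{RWRY11} show that the converse fails, so the Hessian condition is strictly the more restrictive of the two. For the signed conditions, \cite{M08} rules out an implication in one direction. Our second theorem rules out the other.

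\begin{theorem}\label{thm:signed}
For every $\delta>0$ there is a correlation matrix $\Sigma$ with $\norm{\Sigma-I}_{\mathrm{op}}\le\delta$ and $\Theta_{ij}\le0$ for all $i\ne j$, such that
\[
\gGL^\pm=0\qquad\text{and}\qquad\gNS^\pm>2,
\]
and such that the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\lambda_n\to0$ and $\sqrt n\,\lambda_n\to\infty$, then $\Pr(\sign\widehat\Theta^{\lambda_n}=\sign\Theta)\to1$.
\item[(b)] With probability at least $1-\delta-o(1)$, no choice of nodewise penalties $\lambda_1,\dots,\lambda_p>0$ makes the AND rule return $G$, and no common penalty $\lambda>0$ makes the OR rule return $G$.
\end{enumerate}
\end{theorem}

Part (b) holds for all penalties at once. It therefore covers cross-validation, information criteria, and an oracle that knows $G$.

\section{Application to graphical models}\label{sec:gm}

\subsection{Undirected graphs}

The guarantees of \cite{RWRY11} are stated in terms of the margin $\alpha$ and the quantities
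\[
\kappa_\Sigma=\rown{\Sigma},\quad \kappa_\Gamma=\rown{\Gamma_{SS}^{-1}},\quad d=\max_j|C_j|,\quad \theta_{\min}=\min_{\{i,j\}\in G}|\Theta_{ij}| .
\]
When $\alpha$, $\kappa_\Sigma$ and $\kappa_\Gamma$ are constant, they show that the graphical Lasso recovers the signed graph from order $(d^2+\theta_{\min}^{-2})\log p$ Gaussian samples. They note that the known bound for the Lasso is linear in $d$, but that bound was proved under different assumptions. Theorem~\ref{thm:main} shows that it holds under theirs.

\begin{corollary}\label{cor:sample}
Suppose $\gGL\le1-\alpha$ with $\alpha\in(0,1]$. There are constants $A_1,A_2$, depending only on upper bounds for $\kappa_\Sigma$ and $\kappa_\Gamma$, with the following property. If
\[
\lambda=\frac{A_1}{\alpha}\sqrt{\frac{\log p}{n}}
\qquad\text{and}\qquad
n\ge\frac{A_2}{\alpha^2}\big(d+\theta_{\min}^{-2}\big)\log p,
\]
then with probability at least $1-1/p$, for every $j$ the solution $\wth^{j,\lambda}$ is unique and $\sign\wth^{j,\lambda}=\sign\beta^j$.
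\end{corollary}

The proof is in Appendix~\ref{app:sample}.

\subsection{Directed graphs}

Consider a multivariate regression $Y=B^\top X+\varepsilon$, where $X$ has covariance $\Sigma\succ0$ and the independent noise $\varepsilon$ has known precision matrix $\Omega\succ0$. The support of $B$ is a directed graph from predictors to responses. In a first-order vector autoregression it is the Granger causal graph. One can run a separate Lasso for each response, or penalize the joint loss $(Y-B^\top X)^\top\Omega(Y-B^\top X)$, as in \cite{RLZ10,BM15}. The population Gram matrix of the joint problem is $\Sigma\otimes\Omega$, and the column $C_j$ of $\supp B$ is the parent set of $Y_j$. Theorem~\ref{thm:main} gives the following.

\begin{corollary}
If $\gamma(\Sigma\otimes\Omega,\supp B)\le1-\alpha$ with $\alpha\in(0,1]$, then the parent set $C_j$ of every response satisfies $\gamma(\Sigma,C_j)\le1-\alpha$.
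\end{corollary}

So weighting by the noise precision never enlarges the class of irrepresentable models.

\section{Proof overview}

We outline the proof of Theorem~\ref{thm:main}. The details are in Appendix~\ref{app:main}.

Call a coordinate where a vector attains its largest absolute value a \emph{peak}. Irrepresentability is a maximum principle: $K$ is irrepresentable exactly when every nonzero combination of the columns of $\Sigma$ indexed by $K$ has all its peaks in $K$. For $\Gamma$, this says that every nonzero matrix $\Sigma A\Sigma'$ with $A$ supported on $S$ has all its peaks in $S$.

Fix $j$, and let $f$ be a nonzero combination of the columns of $\Sigma$ indexed by $C_j$. Let $g$ be the $j$th column of $\Sigma'$. Then $fg^\top$ is a matrix of the above form. There are two cases.

\paragraph{Case I: $g$ has a peak at $j$.} If $k$ is a peak of $f$, then $(k,j)$ is a peak of $fg^\top$, and so $k\in C_j$. This is the maximum principle for $C_j$. Case I always applies when $\Sigma'$ is a correlation matrix.

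\paragraph{Case II: $g$ peaks only at other coordinates.} Let $m$ be one of them. Now $fg^\top$ only shows that the peak $k$ lies in $C_m$, and we need test matrices of higher rank. Suppose that $K=C_m$ and $L=R_k$ are already known to be irrepresentable. We subtract from $fg^\top$ its interpolant on $S\cap(K\times L)$ and use the remainder as a direction of motion. We move until some entry outside $S$ in column $m$, in row $k$ or in $K\times L$ first reaches absolute value one. At that moment every other entry is bounded by an expression of the form
\[
ww'+\tfrac12(1-w)(1+w')+\tfrac12(1-w')(1+w),
\]
which is identically one. So we have found a peak outside $S$. The only escape is that $f$ is a combination of the columns indexed by $C_m$. Varying $f$ gives $C_j\subseteq C_m$.

To finish, we modify $g$ so that it vanishes at every $m\ne j$ with $C_j\subseteq C_m$. The last conclusion then becomes a contradiction. The assumption on $C_m$ and $R_k$ is supplied by an induction, in which fibers are ordered by size and then by the determinant of their Gram matrix.

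\section{Examples}\label{sec:examples}

The constants can be computed exactly in the following family. Split the nodes into a \emph{core} $M$ and a set $U$ of at least two \emph{outer} nodes. Let $X_M$ be Gaussian with a nonsingular covariance matrix, and let
\begin{equation}\label{eq:split}
X_h=b_h^\top X_M+\varepsilon_h\qquad(h\in U),
\end{equation}
where the $\varepsilon_h\sim\mathcal N(0,\sigma_h^2)$ are nondegenerate and independent of each other and of $X_M$. Assume that all entries of each $b_h$ and of $\Theta_{MM}$ are nonzero. Then the only missing edges are those between outer nodes.

\begin{lemma}\label{lem:split}
In the model \eqref{eq:split}, with maxima over distinct $h,k\in U$,
\begin{align*}
\gNS&=\max\norm{b_h}_1, &
\gGL&=\max\big(\norm{b_h}_1+\norm{b_k}_1+\norm{b_h}_1\norm{b_k}_1\big),\\
\gNS^\pm&=\max|b_k^\top\sign b_h|, &
\gGL^\pm&=\max\big|b_h^\top\sign b_k+b_k^\top\sign b_h+b_h^\top Z_{MM}b_k\big| .
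\end{align*}
\end{lemma}

Table~\ref{tab} lists four instances. The last one has the same graph as Meinshausen's example, with
\[
\Sigma=\begin{pmatrix}1&\frac12&3&3\\ \frac12&1&3&3\\3&3&36&12\\3&3&12&36\end{pmatrix},
\qquad
\Theta=\frac1{24}\begin{pmatrix}40&-8&-2&-2\\-8&40&-2&-2\\-2&-2&1&0\\-2&-2&0&1\end{pmatrix}.
\]
Here the quadratic term in $\gGL^\pm$ cancels the two linear terms. The same cancellation drives Theorem~\ref{thm:signed}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Model & $\gNS$ & $\gGL$ & $\gNS^\pm$ & $\gGL^\pm$\\
\midrule
Path, loadings $\rho\ge\epsilon>0$ & $\rho$ & $\rho+\epsilon+\rho\epsilon$ & $\rho$ & $\rho+\epsilon$\\
Star of \cite{RWRY11}, loadings $\rho>0$ & $\rho$ & $2\rho+\rho^2$ & $\rho$ & $2\rho$\\
Diamond of \cite{M08}, $b_h=(\rho,\rho)$, $\Theta_{12}>0$ & $2\rho$ & $4\rho+4\rho^2$ & $2\rho$ & $4\rho+2\rho^2$\\
Diamond above, $b_h=(2,2)$, $\Theta_{12}<0$ & $4$ & $24$ & $4$ & $0$\\
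\bottomrule
\end{tabular}
\caption{Exact constants from Lemma~\ref{lem:split}.}\label{tab}
\end{table}

Letting $\epsilon\to0$ in the first row shows that $\gNS\le\gGL$ is sharp at every level in $(0,1)$. The threshold is also sharp: the inequality can fail arbitrarily close above it.

\begin{proposition}\label{prop:sharp}
For every $\epsilon>0$ there is a Gaussian graphical model on the four-cycle with $1<\gGL<\gNS<1+\epsilon$.
\end{proposition}

\section{Conclusion}

The Hessian incoherence condition for the graphical Lasso is strictly stronger than the irrepresentable condition for neighborhood selection, and the implication preserves the margin. The reason is a general property of Kronecker products. The estimators themselves are not ordered, since each is consistent on models where the other fails. Our proof tests the Hessian condition against matrices that need not be symmetric, as the definition in \cite{RWRY11} allows. We do not know whether the implication survives if that condition is weakened to range over symmetric sign patterns only.

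\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

For $K\subseteq V$ let $\cH(K)=\{\Sigma a:\supp a\subseteq K\}$. Since $\Sigma$ is invertible, $\cH(K)\subseteq\cH(K')$ holds only if $K\subseteq K'$. Since $\Sigma_{KK}$ is invertible, an element of $\cH(K)$ can take arbitrary values on $K$ and is determined by them. The element that agrees with $f\in\R^V$ on $K$ is
\[
P_Kf=\Sigma_{VK}\Sigma_{KK}^{-1}f_K .
\]
The $\ell_1$ norm of row $u$ of the matrix $P_K$ is
\begin{equation}\label{eq:w}
w_u(K)=\max\{|f_u|:f\in\cH(K),\ \norm{f_K}_\infty\le1\}.
\end{equation}
It equals one for $u\in K$, and $\gamma(\Sigma,K)=\max_{u\notin K}w_u(K)$.

Define $\cH'(L)$, $P'_L$ and $w'_v(L)$ in the same way from $\Sigma'$. For $\Gamma$ we view vectors as $V\times V'$ matrices, and the corresponding space is
\[
\cT(S)=\{\Sigma A\Sigma':\supp A\subseteq S\}.
\]
For a nonzero vector or matrix $f$, let $\Peak(f)$ be the set of coordinates where $|f|$ equals $\norm f_\infty$.

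\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $K$ is irrepresentable if and only if $\Peak(f)\subseteq K$ for every nonzero $f\in\cH(K)$.
\item[(b)] The intersection of two irrepresentable sets is irrepresentable.
\item[(c)] The element of $\cT(K\times L)$ that agrees with $\Delta$ on $K\times L$ is $P_K\Delta P_L'^\top$. If $K$ and $L$ are irrepresentable, then so is $K\times L$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:basic}. Parts (a) and (b) hold for any positive definite matrix, and in particular for $\Gamma$.

From now on $S$ is irrepresentable for $\Gamma$. If $K\times L\subseteq S$, $f\in\cH(K)$ and $g\in\cH'(L)$, then $fg^\top\in\cT(S)$. So for nonzero $f$ and $g$, Lemma~\ref{lem:basic}(a) gives
\begin{equation}\label{eq:rankone}
\Peak(f)\times\Peak(g)=\Peak(fg^\top)\subseteq S .
\end{equation}

\subsection{Rank-one matrices with a peak on irrepresentable fibers}

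\begin{lemma}\label{lem:key}
Let $fg^\top\in\cT(S)$ be nonzero, with $k\in\Peak(f)$ and $m\in\Peak(g)$. If $C_m$ and $R_k$ are irrepresentable, then $f\in\cH(C_m)$ and $g\in\cH'(R_k)$.
\end{lemma}

\begin{proof}
Put $K=C_m$ and $L=R_k$. The peak $(k,m)$ lies in $S$, so $k\in K$ and $m\in L$. Rescale so that $f_k=g_m=1$, and hence $\norm f_\infty=\norm g_\infty=1$. Write $\widehat f=P_Kf$, $\widehat g=P'_Lg$, $w_u=w_u(K)$ and $w'_v=w'_v(L)$. Then $\widehat f_k=\widehat g_m=1$, and for all $u$ and $v$,
\begin{equation}\label{eq:hats}
|\widehat f_u|\le w_u\le1,\qquad|\widehat g_v|\le w'_v\le1 .
\end{equation}
Suppose, for a contradiction, that $f\ne\widehat f$ or $g\ne\widehat g$.

\emph{Step 1: the direction.} Let $S_1=S\cap(K\times L)$. This set is irrepresentable by Lemma~\ref{lem:basic}(b,c), and it contains $K\times\{m\}$ and $\{k\}\times L$. Let $\Psi_0\in\cT(S_1)$ agree with $fg^\top$ on $S_1$, and put $D=fg^\top-\Psi_0$. Then $D\in\cT(S)$, and $D$ vanishes on $S_1$.

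The map $\Delta\mapsto P_K\Delta P_L'^\top$ fixes $\cT(S_1)$ pointwise and sends $fg^\top$ to $\widehat f\,\widehat g^\top$. So for $\Psi\in\cT(S_1)$ and $t\ge0$, the matrix $\Delta=\Psi+tD\in\cT(S)$ satisfies
\begin{equation}\label{eq:decomp}
\Delta=P_K\Delta P_L'^\top+t\,\big(fg^\top-\widehat f\,\widehat g^\top\big).
\end{equation}

\emph{Step 2: the first crossing.} Let $\mathcal B=\{\Psi\in\cT(S_1):\norm{\Psi_{S_1}}_\infty\le1\}$. This set is compact and symmetric. For each entry $e$ define
\[
\varphi_e(t)=\max_{\Psi\in\mathcal B}|\Psi_e+tD_e|=\varphi_e(0)+t|D_e| .
\]
Because $S_1$ is irrepresentable, $\varphi_e(0)<1$ for $e\notin S_1$.

Row $m$ of $P'_L$ is the $m$th unit vector, and $\Delta=\Psi$ on $K\times\{m\}$. Column $m$ of \eqref{eq:decomp} therefore reads
\[
\Delta_{um}=(P_K\Psi_{\cdot m})_u+t(f_u-\widehat f_u).
\]
As $\Psi$ ranges over $\mathcal B$, its entries on $K\times\{m\}$ range over all of $[-1,1]^K$. The same reasoning applies to row $k$. Hence
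\begin{equation}\label{eq:cross}
\varphi_{(u,m)}(t)=w_u+t|f_u-\widehat f_u|,\qquad
\varphi_{(k,v)}(t)=w'_v+t|g_v-\widehat g_v| .
\end{equation}

Now consider the set of entries
\[
F=\big((K\times L)\cup(V\times\{m\})\cup(\{k\}\times V')\big)\setminus S_1 .
\]
It is disjoint from $S$, because the elements of $S$ in column $m$ or row $k$ all lie in $S_1$. Our supposition gives some $u\notin K$ with $f_u\ne\widehat f_u$, or some $v\notin L$ with $g_v\ne\widehat g_v$. By \eqref{eq:cross}, some $\varphi_e$ with $e\in F$ then has positive slope. So there is $t>0$ with $\max_{e\in F}\varphi_e(t)=1$. Fix this $t$, and choose $e^*\in F$ and $\Psi\in\mathcal B$ such that $\Delta=\Psi+tD$ has $|\Delta_{e^*}|=1$.

\emph{Step 3: the crossing is a peak.} We have $|\Delta|\le1$ on $S_1\cup F$, which contains $K\times L$. Therefore
\[
|(P_K\Delta P_L'^\top)_{uv}|\le w_uw'_v\qquad\text{for all $u,v$.}
\]
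By \eqref{eq:cross} and the choice of $t$,
\[
t|f_u-\widehat f_u|\le1-w_u,\qquad t|g_v-\widehat g_v|\le1-w'_v
\]
for all $u$ and $v$. (For $u\in K$, or $v\in L$, both sides are zero.) Finally,
\[
f_ug_v-\widehat f_u\widehat g_v=(f_u-\widehat f_u)\,\frac{g_v+\widehat g_v}2+(g_v-\widehat g_v)\,\frac{f_u+\widehat f_u}2 .
\]
Substituting these three facts and \eqref{eq:hats} into \eqref{eq:decomp} gives, for every $(u,v)$,
\[
|\Delta_{uv}|\le w_uw'_v+\frac{(1-w_u)(1+w'_v)}2+\frac{(1-w'_v)(1+w_u)}2=1 .
\]
So $e^*\notin S$ is a peak of $\Delta\in\cT(S)$. This contradicts Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{An order on the fibers}

For $j\in V'$ let $L_j=\{v:C_v\supseteq C_j\}$. Then $j\in L_j$ and $C_j\times L_j\subseteq S$. Let $g^j\in\cH'(L_j)$ be the vector with
\[
g^j_j=1,\qquad g^j_v=0\quad\text{for }v\in L_j\setminus\{j\}.
\]
Order the columns by comparing the pairs $(|C_j|,\det\Sigma_{C_jC_j})$ lexicographically, with the empty determinant equal to one. Let $\rk(j)$ be the number of columns whose pair is strictly smaller than that of $j$.

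Symmetrically, for $i\in V$ let $K_i=\{u:R_u\supseteq R_i\}$, and let $f^i\in\cH(K_i)$ equal one at $i$ and zero on the rest of $K_i$. Define $\rk(i)$ from the pairs $(|R_i|,\det\Sigma'_{R_iR_i})$.

\begin{lemma}\label{lem:order}
Let $C_j$ be nonempty.
\begin{enumerate}
\item[(a)] If $j\in\Peak(g^j)$, then $\gamma(\Sigma,C_j)\le\gamma(\Gamma,S)$.
\item[(b)] If $C_j$ is irrepresentable, then $\Peak(g^j)=\{j\}$.
\item[(c)] If $C_j$ is not irrepresentable and $m\in\Peak(g^j)$, then $C_j\not\subseteq C_m$ and $\rk(m)>\rk(j)$.
\end{enumerate}
The same statements hold for rows, with $R_i$, $f^i$ and $\Sigma'$ in place of $C_j$, $g^j$ and $\Sigma$.
\end{lemma}

The proof is in Appendix~\ref{app:order}.

\subsection{Completing the proof}

By Lemma~\ref{lem:order}(a,b), it suffices to show that every nonempty fiber is irrepresentable. Call $(i,j)\in S$ \emph{defective} if at least one of $R_i$ and $C_j$ is not irrepresentable. Suppose that defective pairs exist, and choose one that maximizes $\rk(i)+\rk(j)$. By symmetry we may assume that $C_j$ is not irrepresentable. Fix $m\in\Peak(g^j)$.

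If $u\in K_i$ then $j\in R_i\subseteq R_u$. Hence $K_i\subseteq C_j$, and so $f^i\in\cH(C_j)$. Let $k$ be any peak of $f^i$. Then $(k,m)\in S$ by \eqref{eq:rankone}. Lemma~\ref{lem:order}(c) gives $\rk(m)>\rk(j)$. The row version of parts (b) and (c) gives $\rk(k)\ge\rk(i)$. By maximality, $(k,m)$ is not defective. Thus $C_m$ is irrepresentable, and so is $R_k$ for every $k\in\Peak(f^i)$.

Take any $h\in\cH(C_j)$. For all sufficiently small $|\epsilon|$, the vector $f=f^i+\epsilon h\in\cH(C_j)$ is nonzero and has $\Peak(f)\subseteq\Peak(f^i)$. Also $f(g^j)^\top\in\cT(S)$. Lemma~\ref{lem:key} then gives $f\in\cH(C_m)$. Using two different values of $\epsilon$, we obtain $h\in\cH(C_m)$.

Hence $\cH(C_j)\subseteq\cH(C_m)$, and so $C_j\subseteq C_m$. This contradicts Lemma~\ref{lem:order}(c). \qed

\section{Proof of Theorem~\ref{thm:signed}}

\subsection{The model}

Fix an even $r\ge2$ with $2^{-r/2}\le\delta$, and let $q$ be large. Put
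\[
\rho=q^{-3/2},\quad b=\frac2{q-1},\quad B=qb,\quad a=1+(q-1)\rho,\quad c=ab,\quad\sigma^2=1-Bc .
\]
Then $B>2$. As $q\to\infty$ we have $a\to1$, $c\sim2/q$ and $\sigma^2\to1$. Use the model \eqref{eq:split} with $|M|=q$, $|U|=r$, and
\[
\Sigma_{MM}=(1-\rho)I+\rho\one\one^\top,\qquad b_h=b\one,\qquad\sigma_h^2=\sigma^2 .
\]
All variances equal one. For distinct $i,i'\in M$ and distinct $h,k\in U$,
\begin{gather*}
\Sigma_{ii'}=\rho,\qquad\Sigma_{ih}=c,\qquad\Sigma_{hk}=Bc,\\
\Theta_{ii'}=-\frac{\rho}{(1-\rho)a}+\frac{rb^2}{\sigma^2},\qquad\Theta_{ih}=-\frac b{\sigma^2},\qquad\Theta_{hk}=0 .
\end{gather*}
Fix $q$ so large that $\sigma^2>0$, $\rho<c$, $\Theta_{ii'}<0$ and
\[
\norm{\Sigma-I}_{\mathrm{op}}\le q\rho+\sqrt{qr}\,c+rBc\le\delta .
\]
Then $Z_{MM}=I-\one\one^\top$. Lemma~\ref{lem:split} gives
\[
\gNS^\pm=B>2,\qquad\gGL^\pm=|2qb-q(q-1)b^2|=0 .
\]

\subsection{Consistency of the graphical Lasso}

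On symmetric matrices supported on $S$, the map $\Omega\mapsto(\Omega^{-1})_S$ has derivative $A\mapsto-\Gamma_{SS}A_S$ at $\Theta$, which is invertible. The map therefore has a smooth local inverse $W\mapsto\Omega(W)\succ0$, and
\[
\big(\Omega(W)^{-1}-\Sigma\big)_{S^c}=\Gamma_{S^cS}\Gamma_{SS}^{-1}(W-\Sigma_S)+O\big(\norm{W-\Sigma_S}_\infty^2\big).
\]
Take $W=\wS_S+\lambda_nZ_S$. Since $\wS-\Sigma=o_P(\lambda_n)$ and $\gGL^\pm=0$, we get $(\Omega(W)^{-1}-\wS)_{S^c}=o_P(\lambda_n)$. Also $\Omega(W)\to\Theta$ in probability. So with probability tending to one, $\sign\Omega(W)=\sign\Theta$ and
\[
\Omega(W)^{-1}-\wS=\lambda_nZ\ \text{ on }S,\qquad|\Omega(W)^{-1}-\wS|<\lambda_n\ \text{ on }S^c .
\]
These are the optimality conditions of the graphical Lasso, whose objective is strictly convex. Hence $\widehat\Theta^{\lambda_n}=\Omega(W)$, which proves part (a).

\subsection{Failure of neighborhood selection}

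Let $\eta=\norm{\wS-\Sigma}_{\mathrm{op}}$. For $l\in U$, regress $\bX_l$ on $\bX_M$ by least squares and write $\bX_l=\bX_M\widehat b_l+\mathbf e_l$. Put $\zeta_{ll'}=\mathbf e_l^\top\mathbf e_{l'}/n$. For distinct $h,k\in U$ define the event
\[
\mathcal E_{hk}=\{\eta\le n^{-2/5},\ \zeta_{hk}\ge n^{-3/5}\}.
\]

\begin{lemma}\label{lem:enter}
For all large $n$, the following holds on $\mathcal E_{hk}$ for every $\lambda>0$. If $\wth^{h,\lambda}_M\ne0$, then $\wth^{h,\lambda}_k\ne0$.
\end{lemma}

\begin{proof}
Below, $C$ and $C_0$ denote constants that depend only on $\Sigma$, and $n$ is large in terms of $\Sigma$ alone. On $\mathcal E_{hk}$ the smallest eigenvalue of $\wS$ is bounded away from zero, $\norm{\widehat b_k-b\one}_\infty\le C\eta$, and $|\zeta_{kl}|\le C\eta$ for $l\ne k$.

Write $\wth=\wth^{h,\lambda}$ and $\wpsi=\wS_{-h,h}-\wS_{-h,-h}\wth$. The optimality conditions say that $\wpsi\in\lambda\,\partial\norm{\wth}_1$. In particular $\norm{\wpsi}_\infty\le\lambda$, and solving for $\wth$ gives
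\begin{equation}\label{eq:close}
\norm{\wth-\beta^h}_\infty\le C_0(\lambda+\eta).
\end{equation}
Here $\beta^h$ equals $b$ on $M$ and zero on $U\setminus\{h\}$. Assume that $\wth_M\ne0$. We claim that
\begin{equation}\label{eq:score}
\wpsi_i\ge0.9\lambda\qquad\text{for all }i\in M .
\end{equation}
If $\lambda\le\lambda_0:=b/(3C_0)$, then \eqref{eq:close} shows that all entries of $\wth_M$ are positive. So $\wpsi_M=\lambda\one$, and \eqref{eq:score} holds.

Suppose instead that $\lambda>\lambda_0$. Let $\theta$ be the Lasso solution with $\Sigma$ in place of $\wS$, and let $\psi=\Sigma_{-h,h}-\Sigma_{-h,-h}\theta$. By uniqueness and symmetry, $\theta$ takes a constant value $x$ on $M$ and a constant value $y$ on $U\setminus\{h\}$. For $i\in M$ and $l\in U\setminus\{h\}$,
\[
\psi_i=\mu:=c-ax-(r-1)cy,\qquad\psi_l=B\mu-\sigma^2y .
\]
We have $\mu\ge0$. Indeed, $\mu<0$ would force $x\le0$, hence $y>0$, hence $\psi_l=\lambda$, whereas $B\mu-\sigma^2y<0$.

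Since $\beta^h$ minimizes the population loss, $\norm\theta_1\le\norm{\beta^h}_1$. Therefore $\wpsi-\psi=-\wS_{-h,-h}(\wth-\theta)+\xi$ with $\norm\xi_2\le C\eta$. Monotonicity of the subdifferential gives $(\wpsi-\psi)^\top(\wth-\theta)\ge0$. It follows that $\norm{\wth-\theta}_2\le C\eta$, and then that $\norm{\wpsi-\psi}_\infty\le C\eta$. Some $i\in M$ has $|\wpsi_i|=\lambda$, so $\mu\ge\lambda-C\eta$. Every $i\in M$ then has $\wpsi_i\ge\lambda-2C\eta\ge0.9\lambda$. This proves \eqref{eq:score}.

Now $\bX_k=\bX_M\widehat b_k+\mathbf e_k$ with $\mathbf e_k$ orthogonal to the columns of $\bX_M$. Hence
\[
\wpsi_k=\widehat b_k^\top\wpsi_M+\zeta_{hk}-\sum_{l\in U\setminus\{h\}}\zeta_{kl}\wth_l .
\]
The entries of $\widehat b_k$ are positive and sum to at least $2$. If $\wth_k=0$, then \eqref{eq:close} and \eqref{eq:score} give
\[
\wpsi_k\ge1.8\lambda+n^{-3/5}-C\eta(\lambda+\eta)>\lambda,
\]
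which is impossible.
\end{proof}

We now show that both rules fail on $\mathcal E_{hk}=\mathcal E_{kh}$ when $n$ is large.

Suppose that the AND rule returns $G$ for some penalties. Then the regressions at $h$ and $k$ both select all of $M$. By Lemma~\ref{lem:enter} each selects the other, so the rule reports the false edge $\{h,k\}$. This is a contradiction.

Suppose that the OR rule returns $G$ for a common penalty $\lambda$. The regression at $h$ then selects no outer node, so by Lemma~\ref{lem:enter} it selects nothing. For every $i\in M$ this gives
\[
\lambda\ge|\wS_{hk}|\ge Bc-\eta>c+\eta\ge\max_{l\ne i}|\wS_{il}| .
\]
So the regression at $i$ selects nothing either, and the true edge $\{h,i\}$ is missed. This is again a contradiction.

Finally, split $U$ into $r/2$ disjoint pairs. Given $\bX_M$, the variables $n\zeta_{hk}/\sigma^2$ for these pairs are independent, and each is a sum of $n-q$ independent products of two independent standard normals. By the central limit theorem, $\Pr(\zeta_{hk}\ge n^{-3/5})\to1/2$. Also $\Pr(\eta\le n^{-2/5})\to1$. So the probability that $\mathcal E_{hk}$ occurs for one of these pairs tends to $1-2^{-r/2}\ge1-\delta$. This proves part (b). \qed

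\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

(a) Suppose $K$ is irrepresentable and $f\in\cH(K)$ is nonzero. Then $f_K\neq0$, and $|f_u|\le w_u(K)\norm{f_K}_\infty<\norm{f_K}_\infty$ for $u\notin K$. Conversely, suppose $K$ is not irrepresentable. Let $u\notin K$ maximize $w_u(K)$, so that $w_u(K)\ge1$, and let $f$ attain the maximum in \eqref{eq:w}. Then $u$ is a peak of $f$.

(b) A nonzero element of $\cH(K\cap K')$ lies in $\cH(K)$ and in $\cH(K')$. By (a), its peaks lie in both $K$ and $K'$.

(c) The matrix $P_K\Delta P_L'^\top$ lies in $\cT(K\times L)$ and agrees with $\Delta$ on $K\times L$. The coefficients that express its $(u,v)$ entry have $\ell_1$ norm $w_u(K)w'_v(L)$. If $K$ and $L$ are irrepresentable and $(u,v)\notin K\times L$, then both factors are at most one and at least one is strictly smaller. \qed

\subsection{Proof of Lemma~\ref{lem:order}}\label{app:order}

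Write $K=C_j$.

(a) Here $\norm{g^j}_\infty=g^j_j=1$. Let $f\in\cH(K)$ be nonzero and put $\Delta=f(g^j)^\top\in\cT(S)$. By \eqref{eq:rankone}, $\Peak(f)\times\{j\}\subseteq S$, so $\norm f_\infty=\norm{f_K}_\infty$. For $u\notin K$ we have $(u,j)\notin S$, and hence
\[
|f_u|=|\Delta_{uj}|\le\gamma(\Gamma,S)\norm\Delta_\infty=\gamma(\Gamma,S)\norm{f_K}_\infty .
\]
The claim follows from \eqref{eq:w}.

(b) Let $f\in\cH(K)$ equal one on $K$. Then $\Peak(f)=K$. If $m\in\Peak(g^j)$, then $K\times\{m\}\subseteq S$ by \eqref{eq:rankone}, so $m\in L_j$. Since $g^j$ vanishes on $L_j\setminus\{j\}$, we get $m=j$.

(c) By (a), $m\ne j$. As $g^j_m\ne0$, it follows that $m\notin L_j$, that is, $K\not\subseteq C_m$. By \eqref{eq:rankone}, every nonzero $f\in\cH(K)$ has all its peaks in $C_m$.

Among the sets $J\subseteq V$ with $|J|=|K|$, choose one that maximizes $|\det\Sigma_{JK}|$. The maximum is at least $\det\Sigma_{KK}>0$. For $u\in J$, let $f\in\cH(K)$ equal one at $u$ and zero on the rest of $J$. By Cramer's rule, each entry $f_v$ is the determinant of $\Sigma_{JK}$ with row $u$ replaced by $\Sigma_{vK}$, divided by $\det\Sigma_{JK}$. So $\norm f_\infty\le1$, and $u$ is a peak of $f$. Therefore $J\subseteq C_m$.

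If $|C_m|>|K|$, we are done. Otherwise $C_m=J$, and $J\ne K$. Write $\Sigma$ as the Gram matrix of a basis $(x_u)_{u\in V}$. Then $\det\Sigma_{JK}$ is the inner product of $\bigwedge_{u\in J}x_u$ and $\bigwedge_{u\in K}x_u$. These two vectors are linearly independent, so the Cauchy--Schwarz inequality is strict:
\[
(\det\Sigma_{KK})^2\le(\det\Sigma_{JK})^2<\det\Sigma_{JJ}\,\det\Sigma_{KK}.
\]
Hence $\det\Sigma_{C_mC_m}>\det\Sigma_{KK}$, and again $\rk(m)>\rk(j)$. \qed

\subsection{Proof of Corollary~\ref{cor:sample}}\label{app:sample}

Fix $j$, and write $K=C_j$, $N=N_j$, $s=|N|$ and $\ell=\log p$. Below, $C$ depends only on upper bounds for $\kappa_\Sigma$ and $\kappa_\Gamma$.

\emph{Population bounds.} Let $a$ be supported on $K$ with $\norm{\Sigma_{KK}a_K}_\infty\le1$. By Theorem~\ref{thm:main}, $\norm{\Sigma a}_\infty\le1$. Let $A$ have $j$th column $a$ and all other columns zero. Then $A$ is supported on $S$, and $\Gamma_{SS}A_S=(\Sigma A\Sigma)_S$ has entries of size at most $\kappa_\Sigma$. So $\norm a_\infty\le\kappa_\Gamma\kappa_\Sigma$, which shows that $\rown{\Sigma_{KK}^{-1}}\le\kappa_\Gamma\kappa_\Sigma$.

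Row $j$ of $\Sigma_{KK}^{-1}$ is $\Theta_{jK}$. As $j$ is arbitrary, $\rown\Theta\le\kappa_\Gamma\kappa_\Sigma$, and the eigenvalues of $\Sigma$ lie in $[1/C,C]$. The identity
\[
\Sigma_{NN}^{-1}=(\Sigma_{KK}^{-1})_{NN}-\Theta_{Nj}\Theta_{jN}/\Theta_{jj}
\]
then gives $\rown{\Sigma_{NN}^{-1}}\le C$. Also $|\beta^j_i|\ge\theta_{\min}/C$ for $i\in N$.

\emph{The witness.} Let $\beta=\beta^j_N$ and $z=\sign\beta$. Write $\bX_j=\bX_N\beta+\boldsymbol\varepsilon$, and for $k\notin K$ write $\bX_k=\bX_Nb_k+\mathbf E_k$ with $b_k=\Sigma_{NN}^{-1}\Sigma_{Nk}$. For each $k$, the three objects $\bX_N$, $\boldsymbol\varepsilon$ and $\mathbf E_k$ are independent. The last two have i.i.d.\ centered Gaussian entries of variance at most $C$. Corollary~\ref{cor:answer} gives $\norm{b_k}_1\le1-\alpha$. Define
\[
\widetilde\theta=\beta+\wS_{NN}^{-1}\big(\bX_N^\top\boldsymbol\varepsilon/n-\lambda z\big),\qquad
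\mathbf r=\bX_j-\bX_N\widetilde\theta=\Pi\boldsymbol\varepsilon+\lambda\bX_N\wS_{NN}^{-1}z,
\]
where $\Pi$ projects onto the orthogonal complement of the columns of $\bX_N$. Then $\bX_N^\top\mathbf r/n=\lambda z$ and $\bX_k^\top\mathbf r/n=\lambda b_k^\top z+\mathbf E_k^\top\mathbf r/n$. It suffices to show that
\begin{equation}\label{eq:pdw}
\norm{\widetilde\theta-\beta}_\infty<\min_{i\in N}|\beta_i|
\qquad\text{and}\qquad
\max_{k\notin K}|\mathbf E_k^\top\mathbf r|/n<\alpha\lambda .
\end{equation}
Indeed, $\widetilde\theta$ extended by zeros then has the correct signs and satisfies the optimality conditions, with strict inequality outside $N$. All Lasso solutions have the same residual, so all are supported on $N$. Since $\bX_N$ has full column rank, the solution is unique. If $N$ is empty, then $\mathbf r=\boldsymbol\varepsilon$ and the terms involving $N$ are omitted here and below.

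\emph{Concentration.} Let $Q(x)=x^\top\Sigma_{NN}^{-1}x$ and $\widehat Q(x)=x^\top\wS_{NN}^{-1}x$, and let $\nu=n-s+1$, which is at least $n/2$. We use three standard facts, with $t=10\ell$:
\begin{itemize}
\item for fixed $x\ne0$, $nQ(x)/\widehat Q(x)\sim\chi^2_\nu$ \cite[Theorem~3.2.12]{Mu82};
\item $\Pr(|\chi^2_m/m-1|>4\sqrt{t/m})\le2e^{-t}$ for $m\ge t$ \cite[Lemma~1]{LM00};
\item a standard normal exceeds $\sqrt{2t}$ in absolute value with probability at most $2e^{-t}$.
\end{itemize}
Apply the first two facts to the vectors $z$, $e_i$ and $\sqrt s\,e_i\pm z$, where $e_i$ is the unit vector of $i\in N$. For each of them,
\[
\widehat Q(x)=\frac n\nu Q(x)(1+\delta_x),\qquad|\delta_x|\le C\sqrt{\ell/n}\le1 .
\]
Thus $\widehat Q(e_i)\le C$ and $\widehat Q(z)\le Cd$. By polarization,
\[
|e_i^\top\wS_{NN}^{-1}z|=\frac{|\widehat Q(\sqrt s\,e_i+z)-\widehat Q(\sqrt s\,e_i-z)|}{4\sqrt s}
\le2\rown{\Sigma_{NN}^{-1}}+C\sqrt{d\ell/n}\le C .
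\]
The second fact also gives $\norm{\boldsymbol\varepsilon}_2^2\le Cn$. Hence
\[
\norm{\mathbf r}_2^2/n\le\norm{\boldsymbol\varepsilon}_2^2/n+\lambda^2\widehat Q(z)\le C(1+\lambda^2d).
\]
Given $\bX_N$, the variable $(\wS_{NN}^{-1}\bX_N^\top\boldsymbol\varepsilon/n)_i$ is centered Gaussian with variance at most $C\widehat Q(e_i)/n$. Given $(\bX_N,\boldsymbol\varepsilon)$, the variable $\mathbf E_k^\top\mathbf r/n$ is centered Gaussian with variance at most $C\norm{\mathbf r}_2^2/n^2$. The third fact yields
\[
\norm{\widetilde\theta-\beta}_\infty\le C\big(\sqrt{\ell/n}+\lambda\big),\qquad
|\mathbf E_k^\top\mathbf r|/n\le C\sqrt{\ell/n}\,\big(1+\lambda\sqrt d\big).
\]
Taking $A_1$ large, and then $A_2$ large, gives \eqref{eq:pdw}. We used at most $4p$ events for each node, each failing with probability at most $2p^{-10}$. The total failure probability is at most $8p^{-8}\le1/p$. \qed

\subsection{Proof of Lemma~\ref{lem:split}}

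Core nodes have no non-neighbors. An outer node $h$ has $N_h=M$ and regression coefficients $b_h$. This gives the formulas for $\gNS$ and $\gNS^\pm$.

Let $\xi_h\in\R^p$ be the vector with $\xi_h^\top X=\varepsilon_h$. Then $\Sigma\xi_h=\sigma_h^2e_h$, where $e_h$ is the $h$th unit vector. For $\Delta=\Sigma A\Sigma\in\cT(S)$ and distinct $h,k\in U$, we get $\xi_h^\top\Delta\xi_k=\sigma_h^2\sigma_k^2A_{hk}=0$. That is,
\[
\Delta_{hk}=b_h^\top\Delta_{Mk}+\Delta_{hM}b_k-b_h^\top\Delta_{MM}b_k .
\]
The entries on the right are distinct elements of $S$, and $\Delta_S$ is arbitrary. So their coefficients form the row $\Gamma_{(h,k),S}\Gamma_{SS}^{-1}$. Its $\ell_1$ norm gives $\gGL$. Evaluating it at $Z_S$, where $Z_{Mh}=-\sign b_h$, gives $\gGL^\pm$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Fix $y\in(1,1+\epsilon)$, and let
\[
\Sigma_0=\begin{pmatrix}1&y\\y&2y^2\end{pmatrix},\qquad S_0=\{(1,1),(2,2)\},\qquad\Gamma_0=\Sigma_0\otimes\Sigma_0 .
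\]
Then $\gamma(\Sigma_0,\{1\})=y$ and $\gamma(\Sigma_0,\{2\})=1/(2y)$. For both $e\notin S_0$,
\[
(\Gamma_0)_{eS_0}(\Gamma_0)_{S_0S_0}^{-1}=\begin{pmatrix}y&2y^3\end{pmatrix}\begin{pmatrix}1&y^2\\y^2&4y^4\end{pmatrix}^{-1}=\begin{pmatrix}\dfrac{2y}3&\dfrac1{3y}\end{pmatrix}.
\]
So $\gamma(\Gamma_0,S_0)=(2y^2+1)/(3y)$, which lies strictly between $1$ and $y$.

For small $\tau\ne0$, the matrix
\[
\Theta_\tau=\begin{pmatrix}\Sigma_0^{-1}&\tau I\\ \tau I&\Sigma_0^{-1}\end{pmatrix}
\]
is positive definite and its graph is a four-cycle. Hold its support $S$ fixed and let $\tau\to0$. The matrix $\Gamma$ tends to a block diagonal matrix with four blocks equal to $\Gamma_0$. Two of the blocks lie entirely in $S$, and the other two meet $S$ in a copy of $S_0$. By continuity, $\gGL\to(2y^2+1)/(3y)$ and $\gNS=\max_j\gamma(\Theta_\tau^{-1},C_j)\to y$. Any sufficiently small $\tau\ne0$ gives the claim. \qed

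\end{document}
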